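\documentclass[12pt,a4paper]{report}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Generators for the rings of Hodge and Tate classes on powers of abelian varieties, and the growth of Zarhin's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Résumé}
Yuri ZARHIN a montré que les classes de Tate sur toutes les puissances d'une variété abélienne de dimension $g$ sur un corps fini sont engendrées, pour le cup-produit, en codimension bornée en fonction de $g$. Nous montrons que la meilleure borne vaut $g^{(1/2+o(1))g}$ pour les variétés ordinaires, ainsi que pour les classes de Hodge des variétés de type CM. Sans l'hypothèse d'ordinarité, elle vaut $\exp(g^{1+o(1)})$.

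\section*{Abstract}
Yuri ZARHIN proved that the Tate classes on all powers of a $g$-dimensional abelian variety over a finite field are generated, under cup product, in codimension bounded in terms of $g$. We determine how the best bound grows. It is $g^{(1/2+o(1))g}$ for ordinary abelian varieties, and also for the Hodge classes on abelian varieties of CM type. Simple varieties already need codimension $g^{cg}$ for a constant $c>0$. For arbitrary abelian varieties over finite fields the best bound is $\exp(g^{1+o(1)})$.

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

The Hodge classes on an abelian variety form a ring, and so do the Tate classes. These rings are often generated by divisors. Mumford's example in \cite{pohlmann} shows that this fails for some varieties of CM type, and S. White showed in \cite{white} that new generators may appear only on a proper power of the variety. It is therefore natural to consider all the powers together.

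There is nevertheless a uniform finiteness theorem. In \cite{zarhin}, answering a question of K. Kedlaya, Y. Zarhin bounded in terms of $g$ the first power of a $g$-dimensional abelian variety over a finite field which carries an exotic Tate class. He also showed that the Tate classes on all powers are generated in a codimension which depends only on $g$. Dupuy, Kedlaya and Zureick-Brown then gave effective bounds for the multiplicative relations between Frobenius eigenvalues (cf. \cite{dkz}). To our knowledge, the order of growth of the codimension bound was open, and no exponential lower bound was known.

We prove three results on this problem. The first gives the logarithm of the best bound asymptotically, for CM abelian varieties and for ordinary abelian varieties. The second provides explicit examples, including simple ones. The third treats arbitrary Newton polygons.

Let us stress that generation always refers to the cup product. The question changes if one may also cancel divisor classes, since one then deals with a group of relations instead of a monoid. F. Hazama's reduction to codimension two must be read in that sense (cf. \cite{hazama} and 2.5 of \cite{milne}). By the recent preprint \cite{openai} and its consequences explained in \cite{milne}, all the classes considered here are algebraic. Our proofs do not use this fact.

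\paragraph{Theorems:}
Let $A$ be a complex abelian variety of CM type, or an abelian variety over a finite field. We write $c(A)$ for the least integer $c$ such that, for every $n$, the ring of Hodge classes (resp. Tate classes) on $A^{n}$ is generated by classes of codimension at most $c$.

\begin{thm}\label{main}
Let $h(g)$ be the maximum of $c(A)$ over the complex abelian varieties of CM type of dimension $g$. Then
\[
\exp\Big(\frac{g}{2}\log g-g\log\log g-O(g)\Big)\leq h(g)\leq 2g(g+1)\Big(\frac{\sqrt g}{2}\Big)^{g}.
\]
In particular $h(g)=g^{(1/2+o(1))g}$. The same bounds hold for the maximum over the ordinary abelian varieties of dimension $g$ over finite fields of any fixed characteristic.
\end{thm}

The upper bound is routine. The point is that it is almost attained.

\begin{thm}\label{examples}
Let $p\geq 11$ be a prime congruent to $3$ modulo $4$, and put $B=(p+1)/4$.
\begin{enumerate}
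\item[(a)] For every odd integer $d\geq5$ prime to $p$, there is an abelian variety $A$ of CM type and of dimension $pd^{2}$ with
\[c(A)\geq \tfrac12\,B^{(d-3)(pd-d-1)/2}.\]
\item[(b)] There is a simple abelian variety $A$ of CM type and of dimension at most $28p$ with $c(A)\geq \frac12 B^{p-2}$.
\end{enumerate}
In every characteristic there are also ordinary abelian varieties over finite fields with these properties, absolutely simple in case (b).
\end{thm}

\begin{thm}\label{general}
Let $z(g)$ be Zarhin's constant, namely the maximum of $c(A)$ over all abelian varieties of dimension $g$ over all finite fields. Then
\[
\big(\tfrac12-o(1)\big)\,g\log g\leq \log z(g)\leq O\big(g(\log g)^{4}\big).
\]
\end{thm}

Two refinements are not obtained here. We do not know whether simple varieties reach the constant $1/2$, and we do not know whether $\log z(g)=O(g\log g)$.

\paragraph{Idea of the proof:}
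Three known ingredients are used.

\medskip\noindent
\textbf{Ingredient A} is Pohlmann's description of Hodge classes. It turns generators into indecomposable non-negative solutions of a linear system with coefficients $\pm1$.

\medskip\noindent
\textbf{Ingredient B} is the classical bound for such solutions by minors (cf. Chapter 4 of \cite{sturmfels}). Hadamard's inequality has already been applied to the minors attached to a CM type in \cite{lombardo}.

\medskip\noindent
\textbf{Ingredient C} is Paley's difference set of squares modulo $p$ (cf. \cite{paley}).

\medskip
For an arbitrary matrix of signs, Håstad \cite{hastad} and Alon--Vu \cite{alonvu} showed that the bound by minors is essentially sharp. Their matrices cannot be used directly here, since the rows of our system have to form a single Galois orbit. We proceed as follows.

\medskip\noindent
\textbf{Step 1:} separate the real places. We choose CM fields with $d$ independent sign changes in the Galois group. The system then splits into $d$ copies of one system of $d$ convolution equations on $\F_{p}$, which we can prescribe.

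\medskip\noindent
\textbf{Step 2:} amplify. Two equations built from the squares multiply a function on $\F_{p}$ by $B$. Using nearly all the equations, we multiply it by $M=B^{(d-3)/2}$. This happens simultaneously at $pd$ positions.

\medskip\noindent
\textbf{Step 3:} put the positions in series. One extra factor, of dimension only $2pd$, compares the output at each position with the input at the next one. The vanishing of suitable coordinates then forces a ratio close to $M^{pd}$.

\medskip
For Theorem \ref{general} the difficulty is that the slopes can have a very large common denominator. We replace the system by an equivalent one whose denominators come from orbit sizes, and bound those by the theory of permutation groups.

\paragraph{Plan of the text:}
Chapter 1 translates the problem into linear algebra. Chapter 2 contains two lemmas which bound $c(A)$ from above and from below. The CM fields are built in Chapter 3, and Theorems \ref{main} and \ref{examples} are proved in Chapter 4. Chapter 5 deals with Theorem \ref{general}.

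\chapter{Notation}
\section{Balanced functions}

\begin{df}
A \textbf{datum} of dimension $g$ is a triple $(G,\Sigma,\varphi)$, where $G$ is a finite group, $\Sigma$ is a $G$-set with $2g$ elements and $\varphi$ is a function $\Sigma\to\Q$.

It is a \textbf{CM datum} if $\varphi$ takes values in $\{\pm1\}$ and $G$ has a central involution $\iota$ with $\varphi(\iota s)=-\varphi(s)$ for all $s$.
\end{df}

To a datum we attach the linear system
\begin{equation}\label{system}
\sum_{s\in\Sigma}\mu(s)\varphi(\gamma s)=0\qquad\text{for all }\gamma\in G.
\end{equation}

\begin{df}
A function $\mu:\Sigma\to\Z_{\geq0}$ is \textbf{balanced} if it satisfies (\ref{system}) and its size $|\mu|=\sum_{s}\mu(s)$ is even. A non-zero balanced function is \textbf{indecomposable} if it is not the sum of two non-zero balanced functions. We write $c(G,\Sigma,\varphi)$ for the supremum of $|\mu|/2$ over the indecomposable $\mu$.
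\end{df}

For a CM datum the parity condition follows from (\ref{system}). In this case we call a function $x:\Sigma\to\Q$ \textbf{odd} if $x(\iota s)=-x(s)$. An odd solution of (\ref{system}) is called a \textbf{relation}.

\section{The datum of an abelian variety}

\paragraph{The complex case:}
Let $A$ be of CM type $(E,\Phi)$, where $E$ is a product of CM fields and $[E:\Q]=2\dim A$. Let $L\subset\C$ be a Galois CM field which splits $E$. We take $G=\mathrm{Gal}(L/\Q)$ and $\Sigma=\mathrm{Hom}(E,L)$. We put $\varphi=1$ on $\Phi$ and $\varphi=-1$ elsewhere. This is a CM datum, with $\iota$ the complex conjugation.

\paragraph{The finite field case:}
Let $A$ be defined over $\F_{q}$, of characteristic $\ell$. By a Tate class we mean a class in $H^{2i}(A_{\overline{\F}_{q}},\Q_{\ell'}(i))$ fixed by a power of Frobenius, where $\ell'\neq\ell$ is a fixed prime.

Let $L/\Q$ be a finite Galois extension containing the Frobenius eigenvalues, $G$ its Galois group and $v$ a valuation of $L$ over $\ell$. We index the $2g$ eigenvalues $\alpha_{s}$ by a $G$-set $\Sigma$ in such a way that $\alpha_{\gamma s}=\gamma\alpha_{s}$, and we put
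\[\varphi(s)=2\,v(\alpha_{s})/v(q)-1.\]
The \textbf{standard choice} is to take for $L$ the splitting field of the characteristic polynomial, and for $\Sigma$ the disjoint union of the sets of roots of its irreducible factors, repeated according to multiplicity. If $A$ is ordinary, the standard choice is a CM datum, because complex conjugation is central and sends $\alpha$ to $q/\alpha$.

\begin{prop}\label{dictionary}
In both cases $c(A)=c(G,\Sigma,\varphi)$.
\end{prop}

\begin{proof}
The degrees of the generators do not change if we extend the coefficients to $\C$ or $\overline{\Q}_{\ell'}$. The space $H^{1}(A)$ then has a basis $(e_{s})_{s\in\Sigma}$ of eigenvectors for $E$, resp. for Frobenius. Hence $H^{*}(A^{n})$ has a basis of exterior monomials $e_{I}$, with $I\subset\Sigma\times\{1,\dots,n\}$. Let $\mu_{I}(s)$ be the number of elements of $I$ above $s$.

The ring of Hodge classes is spanned by the $e_{I}$ with $\mu_{I}$ balanced. This is Pohlmann's theorem (cf. \cite{pohlmann}). The same holds for Tate classes. Indeed, if $|I|=2i$, then $q^{-i}\prod_{s}\alpha_{s}^{\mu_{I}(s)}$ has absolute value $1$ at every place not above $\ell$. By Kronecker's theorem it is a root of unity exactly when all the valuations $v\circ\gamma$ vanish on it, and this is (\ref{system}).

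It follows that the products of two classes of positive codimension span the same space as those $e_{I}$ for which $I$ is a disjoint union of two non-empty sets with balanced multiplicities. Such a partition of $I$ exists if and only if $\mu_{I}$ is a sum of two non-zero balanced functions. So the $e_{I}$ with $\mu_{I}$ indecomposable form a minimal system of generators. Finally, every $\mu$ is of the form $\mu_{I}$ once $n\geq\max\mu$.
\end{proof}

\begin{rem}
Let $n(A)$ be the least $n$ such that the pull-backs of the Hodge (resp. Tate) classes of $A^{n}$ under homomorphisms generate these rings for all powers of $A$. Then $c(A)/g\leq n(A)\leq 2c(A)$. In fact, a class on $A^{n}$ has codimension at most $gn$, and a generator $e_{I}$ involves at most $|I|$ factors. The maximum of $n(A)$ for CM varieties of dimension $g$ is thus also $g^{(1/2+o(1))g}$.
\end{rem}

\chapter{Bounds for indecomposable functions}
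\section{Bounds from above}

Let $\mathcal{C}$ be the cone of non-negative real solutions of (\ref{system}).

\begin{lem}\label{above}
\begin{enumerate}
\item If every extreme ray of $\mathcal{C}$ contains a non-zero balanced function of size at most $\Delta$, then $c(G,\Sigma,\varphi)\leq g\Delta$.
\item Take any matrix whose kernel is the solution space of (\ref{system}). An extreme ray whose support has $t+1$ elements is spanned by a vector whose non-zero entries are, up to sign, $t\times t$ minors of this matrix.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be indecomposable. By Carathéodory's theorem $\mu=\sum a_{i}\mu_{i}$ with at most $2g$ terms, where $a_{i}\geq0$ and the $\mu_{i}$ are non-zero balanced functions of size at most $\Delta$. If some $a_{i}$ were larger than $1$, then $\mu-\mu_{i}$ would be a non-zero balanced function. Hence $|\mu|\leq2g\Delta$.

Now let $\mu$ span an extreme ray. If $\nu$ is a real solution whose support lies in that of $\mu$, then $\mu\pm a\nu\in\mathcal{C}$ for small $a$, so $\nu$ is proportional to $\mu$. The $t+1$ columns in the support therefore have rank $t$, and Cramer's rule gives the second assertion. The empty minor is $1$.
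\end{proof}

\begin{prop}\label{upper}
A CM datum of dimension $g$ satisfies $c(G,\Sigma,\varphi)\leq 2g(g+1)(\sqrt g/2)^{g}$.
\end{prop}

\begin{proof}
The columns of $(\varphi(\gamma s))$ are non-zero and come in opposite pairs, so $1\leq t\leq g$ in Lemma \ref{above}. A $t\times t$ determinant with entries $\pm1$ is divisible by $2^{t-1}$, and its absolute value is at most $t^{t/2}$ by Hadamard's inequality. The sequence $2^{1-t}t^{t/2}$ is non-decreasing for $t\geq1$. We may thus take $\Delta=(g+1)2^{1-g}g^{g/2}$.
\end{proof}

\section{Bounds from below}

\begin{lem}\label{below}
Let $(G,\Sigma,\varphi)$ be a CM datum. Let $Z\subset\Sigma$, let $s,s'\in\Sigma$ and let $\rho>0$. Suppose that:
\begin{enumerate}
\item every relation $x$ vanishing on $Z$ satisfies $x(s')=\rho\,x(s)$;
\item some relation $x$ vanishing on $Z$ has $x(s)\neq0$.
\end{enumerate}
Then $c(G,\Sigma,\varphi)\geq\rho/2$.
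\end{lem}

\begin{proof}
Take $x$ as in the second condition, with integer values. Since $x$ and all the functions $\varphi\circ\gamma$ are odd, $x^{+}=\max(x,0)$ is balanced. Write it as a sum of indecomposable functions $\mu_{i}$ and put $x_{i}=\mu_{i}-\mu_{i}\circ\iota$. These are integral relations with sum $x$.

If $x$ vanishes at a point, then $x^{+}$ vanishes at this point and at its image under $\iota$. Hence every $x_{i}$ vanishes on $Z$. For some $i$ we have $x_{i}(s)\neq0$, and then $|\mu_{i}|\geq|x_{i}(s')|\geq\rho$.
\end{proof}

\chapter{A family of CM fields}
\section{Settings}

In this chapter and the next one, $p\geq11$ is a prime congruent to $3$ modulo $4$ and $d\geq5$ is an odd integer prime to $p$. We put
\[W=\{\pm1\}^{\Z/d},\qquad C=\Z/d\times\F_{p},\qquad G=W\rtimes C,\]
where $C$ acts on $W$ through $\Z/d$ by shifting the coordinates. The element $\iota=(-1,\dots,-1)\in W$ is central.

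For $t=1,2,3$ let
\[\Sigma_{t}=\{(k,u,\eps_{0},\dots,\eps_{t-1})\mid k\in\Z/d,\ u\in\F_{p},\ \eps_{j}=\pm1\}.\]
The group $C$ translates $(k,u)$, and $w\in W$ multiplies $\eps_{j}$ by $w_{k+j}$. This makes $\Sigma_{t}$ a transitive $G$-set with $2^{t}pd$ elements, on which $\iota$ changes all the signs.

\section{Realization by abelian varieties}

\begin{lem}\label{realization}
Every CM datum $(G,\Sigma,\varphi)$ for this group $G$ and this $\iota$ is the datum of a complex abelian variety of CM type. For every prime $\ell$, it is also a datum of an ordinary abelian variety over a finite field of characteristic $\ell$. If $\Sigma$ is transitive, these varieties are geometrically isogenous to powers of simple ones.
\end{lem}

\begin{proof}
Put $n=pd$. Choose a prime $r\neq\ell$ which splits completely in $\Q(\zeta_{n},\ell^{1/n})$, and let $F$ be the subfield of degree $n$ of $\Q(\zeta_{r})$. It is totally real as $n$ is odd, and $\ell$ splits completely in it. We identify its Galois group with $C$. Let $F_{0}$ be the subfield of degree $d$.

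Let $r'\neq\ell$ be a prime which splits completely in $F$. By weak approximation there is a totally negative $a\in F_{0}$ which is a square at all places over $\ell$, has valuation $1$ at one place over $r'$, and has valuation $0$ at the other places over $r'$. The conjugates $a_{k}$ of $a$, for $k\in\Z/d$, are independent in $F^{\times}/F^{\times2}$, as one sees from the valuations over $r'$.

Let $L=F(\sqrt{a_{k}}:k\in\Z/d)$. The actions on $F$ and on the $\pm\sqrt{a_{k}}$ embed $\mathrm{Gal}(L/\Q)$ in $G$. Both groups have order $2^{d}n$, so they are equal. Complex conjugation is $\iota$, and $\ell$ splits completely in $L$.

Write $\Sigma=\mathrm{Hom}(E,L)$. Since $\iota$ is central and has no fixed point, $E$ is a product of CM fields, and $\Phi=\varphi^{-1}(1)$ is a CM type. By \cite{shimurataniyama} and \cite{serretate}, there is an abelian variety $A$ of type $(E,\Phi)$ with everywhere good reduction over a number field containing $L$.

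Reduce $A$ at a place $v$ over $\ell$, with residue field $\F_{q}$. The Frobenius is an element $\pi\in E$, with eigenvalues $s(\pi)$ for $s\in\Sigma$. As $\ell$ splits completely, the Shimura--Taniyama formula (cf. \cite{tate}) says that $v(s(\pi))/v(q)$ is $1$ for $s\in\Phi$ and $0$ otherwise. So the reduction is ordinary and has the datum $(G,\Sigma,\varphi)$.

If $\Sigma$ is transitive, $E$ is a field of degree $2\dim A$. It acts on every isotypic component, so there is only one.
\end{proof}

\section{Separation of the real places}

Let $\Sigma$ be a disjoint union of sets $\Sigma_{t}$, at most one of which has $t=3$. We call \textbf{channel} a pair $\kappa$ consisting of one of these sets $\Sigma_{t}$ and an index $0\leq j<t$.

For an odd function $x$ and a channel $\kappa$, we define a function on $C$ by
\[x_{\kappa}(k,u)=\sum_{\eps}\eps_{j}\,x(k-j,u,\eps).\]
If $\Sigma_{3}$ is present we also put $x_{*}(k,u)=\sum_{\eps}\eps_{0}\eps_{1}\eps_{2}\,x(k,u,\eps)$. By Fourier inversion on $\{\pm1\}^{t}$, these functions can be chosen freely and they determine $x$. More precisely, on a set $\Sigma_{t}$ with channels $\kappa_{0},\dots,\kappa_{t-1}$ we have
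\begin{equation}\label{inversion}
2^{t}x(k,u,\eps)=\sum_{j=0}^{t-1}\eps_{j}\,x_{\kappa_{j}}(k+j,u)+\eps_{0}\eps_{1}\eps_{2}\,x_{*}(k,u),
\end{equation}
where the last term occurs only for $t=3$. We expand an odd function $\varphi$ in the same way, but without the factor $2^{t}$:
\begin{equation}\label{expansion}
\varphi(k,u,\eps)=\sum_{j=0}^{t-1}\eps_{j}\,f_{\kappa_{j}}(k+j,u)+\eps_{0}\eps_{1}\eps_{2}\,f_{*}(k,u).
\end{equation}

\begin{lem}\label{separation}
An odd function $x$ is a relation if and only if, for all $k,k'\in\Z/d$ and all $b\in\F_{p}$,
\[
\sum_{\kappa}\sum_{u\in\F_{p}}f_{\kappa}(k,u)\,x_{\kappa}(k',u+b)=0
\quad\text{and}\quad
\sum_{u\in\F_{p}}f_{*}(k,u)\,x_{*}(k',u+b)=0.
\]
\end{lem}

\begin{proof}
Relations are the odd functions orthogonal to the span $U$ of the $G$-translates of $\varphi$. Let $\varphi^{k}$ be the part of (\ref{expansion}) which involves the functions $f_{\kappa}(k,\cdot)$, summed over all the channels. Let $\varphi_{*}^{k}$ be the part which involves $f_{*}(k,\cdot)$.

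The group $W$ acts on $\varphi^{k}$ by the character $w_{k}$ and on $\varphi_{*}^{k}$ by $w_{k}w_{k+1}w_{k+2}$. These $2d$ characters are distinct because $d\geq5$. Hence all the $\varphi^{k}$ and $\varphi^{k}_{*}$ lie in $U$. Their $C$-translates span a $G$-stable space containing $\varphi$, so they span $U$. The two sums in the statement are the scalar products of $x$ with the translates of $\varphi^{k}$ and $\varphi_{*}^{k}$ by $(k'-k,b)$.
\end{proof}

We call the first equation the \textbf{$k$-th equation}. The system imposed on the functions $x_{\kappa}(k',\cdot)$ is the same for all $k'$, and different values of $k'$ do not interact.

\section{Convolution with the squares}

For $S\subset\F_{p}$, let $\theta_{S}$ be the function equal to $1$ on $S$ and to $-1$ elsewhere. For $y:\F_{p}\to\Q$ we write $T_{S}y(b)=\sum_{u\in S}y(b+u)$ and $\sigma(y)=\sum_{u}y(u)$. Then
\begin{equation}\label{theta}
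\sum_{u}\theta_{S}(u)\,y(u+b)=2\,T_{S}y(b)-\sigma(y),\qquad \sigma(T_{S}y)=|S|\,\sigma(y).
\end{equation}
Let $R$ be the set of non-zero squares in $\F_{p}$. Recall that $B=(p+1)/4$.

\begin{lem}\label{squares}
If $\sigma(y)=0$, then $T_{-R}T_{R}\,y=B\,y$.
\end{lem}

\begin{proof}
The number of ways to write a non-zero $b$ as a difference of two elements of $R$ does not change when $b$ is multiplied by a square or by $-1$. Since $-1$ is not a square, this number is constant, and a count of pairs shows that it is $(p-3)/4$. Therefore $T_{-R}T_{R}\,y=\frac{p-1}{2}y+\frac{p-3}{4}(\sigma(y)-y)$.
\end{proof}

\chapter{Generators of large codimension}
\section{The CM type, the case of products}

Put $m=d-3$, a positive even integer, and $M=B^{m/2}$. Let $\Sigma$ be the union of $m+1$ copies of $\Sigma_{1}$ and one copy of $\Sigma_{2}$. Its dimension is $(m+1)pd+2pd=pd^{2}$.

We number the channels of the copies of $\Sigma_{1}$ from $0$ to $m$. The channels of $\Sigma_{2}$ with $j=0$ and $j=1$ are called $\mathrm{a}$ and $\mathrm{b}$. The functions $f_{\kappa}(k,\cdot)$ are given by the following table.
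\[
\begin{array}{l|l}
0\leq k<m & f_{k}(k,\cdot)=\theta_{(-1)^{k}R},\quad f_{k+1}(k,\cdot)=\theta_{\{0\}}\\[2pt]
k=m & f_{m}(k,\cdot)=f_{\mathrm a}(k,\cdot)=\theta_{\{0\}}\\[2pt]
k=m+1 & f_{\mathrm a}(k,\cdot)=0\\[2pt]
k=m+2 & f_{0}(k,\cdot)=\theta_{\{1\}},\quad f_{\mathrm b}(k,\cdot)=\theta_{\{0\}}
\end{array}
\]
Every entry not in the table is $0$ if $\kappa=\mathrm b$, and is $\theta_{\varnothing}=-1$ if $\kappa\neq\mathrm b$.

We define $\varphi$ by (\ref{expansion}). On the copies of $\Sigma_{1}$ its values are clearly $\pm1$. On $\Sigma_{2}$ it equals $\eps_{0}f_{\mathrm a}(k,u)+\eps_{1}f_{\mathrm b}(k+1,u)$. Exactly one of these two terms is non-zero, namely the second if $k=m+1$ and the first otherwise. So $(G,\Sigma,\varphi)$ is a CM datum.

\section{Calculate the relations, the case of products}

Let $\mathcal{L}$ be the space of functions $\lambda:C\to\Q$ with $\sigma(\lambda(k,\cdot))=0$ for all $k$.

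\begin{prop}\label{relations}
The map $x\mapsto\lambda=x_{0}$ is a bijection from the space of relations onto $\mathcal{L}$. On the copy of $\Sigma_{1}$ numbered $0$ we have $2x(k,u,1)=\lambda(k,u)$, and on $\Sigma_{2}$ we have
\begin{equation}\label{link}
4\,x(k,u,1,-1)=\lambda(k+1,u+1)-M\lambda(k,u).
\end{equation}
\end{prop}

\begin{proof}
Fix $k'$ and write $y_{\kappa}=x_{\kappa}(k',\cdot)$, $\sigma_{\kappa}=\sigma(y_{\kappa})$ and $\tau=\sigma_{0}+\dots+\sigma_{m}$. By (\ref{theta}), the equations of Lemma \ref{separation} are
\begin{align}
2T_{(-1)^{k}R}\,y_{k}+2y_{k+1}&=\tau+\sigma_{\mathrm a}\qquad(0\leq k<m),\label{e1}\\
2y_{m}+2y_{\mathrm a}&=\tau+\sigma_{\mathrm a},\label{e2}\\
0&=\tau,\label{e3}\\
2T_{\{1\}}y_{0}+2y_{\mathrm b}&=\tau+\sigma_{\mathrm a}+\sigma_{\mathrm b}.\label{e4}
\end{align}

We first show that they force all the $\sigma_{\kappa}$ to vanish. Summing (\ref{e1}) and (\ref{e2}) over $\F_{p}$ and using (\ref{e3}), we get
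\[(p-1)\sigma_{k}+2\sigma_{k+1}=p\,\sigma_{\mathrm a},\qquad 2\sigma_{m}=(p-2)\sigma_{\mathrm a}.\]
The solution of this recursion is
\[\sigma_{k}=\Big(\frac{p}{p+1}+\beta\Big(\frac{-2}{p-1}\Big)^{m-k}\Big)\sigma_{\mathrm a},\qquad \beta=\frac{p-2}{2}-\frac{p}{p+1}>0.\]
The alternating sum $\sum_{i=0}^{m}(-2/(p-1))^{i}$ is positive, so $\tau$ is a positive multiple of $\sigma_{\mathrm a}$. By (\ref{e3}) we obtain $\sigma_{\mathrm a}=0$, and then $\sigma_{0}=\dots=\sigma_{m}=0$. Summing (\ref{e4}) gives $2\sigma_{\mathrm b}=p\,\sigma_{\mathrm b}$, so $\sigma_{\mathrm b}=0$.

The system is therefore equivalent to
\[\sigma_{0}=0,\qquad y_{k+1}=-T_{(-1)^{k}R}\,y_{k},\qquad y_{\mathrm a}=-y_{m},\qquad y_{\mathrm b}=-T_{\{1\}}y_{0},\]
since these conditions also imply that all the $\sigma_{\kappa}$ vanish. This proves the bijection. Lemma \ref{squares} gives $y_{m}=My_{0}$. Thus $x_{\mathrm a}(k,u)=-M\lambda(k,u)$ and $x_{\mathrm b}(k,u)=-\lambda(k,u+1)$. The two formulas now follow from (\ref{inversion}).
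\end{proof}

\section{Conclusion, the case of products}

\begin{proof}[Proof of Theorem \ref{examples}(a)]
Put $n=pd$. As $p$ and $d$ are coprime, the pairs $(i,i)$ with $0\leq i<n$ run once through $C$. Let
\[Z=\{(i,i,1,-1)\in\Sigma_{2}\mid 0\leq i\leq n-d-2\}.\]
In the copy of $\Sigma_{1}$ numbered $0$, take $s=(0,0,1)$ and $s'=(n-d-1,n-d-1,1)$.

By (\ref{link}), a relation vanishes on $Z$ exactly when $\lambda(i,i)=M^{i}\lambda(0,0)$ for $0\leq i\leq n-d-1$. It then satisfies $x(s')=M^{n-d-1}x(s)$.

There is such a relation with $x(s)\neq0$. Indeed, put $\lambda(i,i)=M^{i}$ for $0\leq i\leq n-d-1$. The $d$ remaining values of $i$ represent each class modulo $d$ once, so the remaining values of $\lambda$ can be chosen in such a way that $\lambda\in\mathcal{L}$.

Lemma \ref{below} gives $c(G,\Sigma,\varphi)\geq\frac12M^{n-d-1}$. We conclude by Lemma \ref{realization} and Proposition \ref{dictionary}, both over $\C$ and over finite fields.
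\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Propositions \ref{dictionary} and \ref{upper}.

Let $g$ be large. Take $d$ odd with $\log g\leq d<\log g+2$. Let $p$ be the largest prime congruent to $3$ modulo $4$ with $pd^{2}\leq g$. The prime number theorem in arithmetic progressions gives $pd^{2}=g(1+O(1/\log g))$. In particular $p>d$.

Multiply the variety of Theorem \ref{examples}(a) by a power of a CM (resp. ordinary) elliptic curve, so as to reach dimension $g$. An indecomposable function stays indecomposable when it is extended by zero, so $c$ does not decrease. Finally
\begin{align*}
\frac{(d-3)(pd-d-1)}{2}\log B&=\frac g2\Big(1+O\Big(\frac{1}{\log g}\Big)\Big)\big(\log g-2\log\log g+O(1)\big)\\
&=\frac g2\log g-g\log\log g+O(g).\qedhere
\end{align*}
\end{proof}

\section{The case of simple varieties}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
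We take $d=7$ and $\Sigma=\Sigma_{3}$, which is transitive of dimension $28p$. Its channels are numbered $0,1,2$. We define $\varphi$ by the table
\[
\begin{array}{c|ccccccc}
k&0&1&2&3&4&5&6\\ \hline
\varphi(k,\cdot,\eps)&\eps_{2}\theta_{\{0\}}&\eps_{1}\theta_{-R}&\eps_{0}\theta_{\{1\}}&\eps_{1}\theta_{\{0\}}&\eps_{0}\theta_{R}&\eps_{0}\theta_{\varnothing}&\eps_{0}\eps_{1}\eps_{2}\theta_{\{0\}}
\end{array}
\]
This is a CM datum. For $k\leq5$, the entry in column $k$ has a single sign $\eps_{j}$ and contributes to the $(k+j)$-th equation. With the notation $y_{\kappa}$, $\sigma_{\kappa}$ as before, and similarly $y_{*}$, $\sigma_{*}$, the non-trivial equations of Lemma \ref{separation} are
\begin{gather*}
\sigma_{0}=0,\qquad 2T_{R}\,y_{0}+2y_{1}=\sigma_{0}+\sigma_{1},\\
2T_{\{1\}}y_{0}+2T_{-R}\,y_{1}+2y_{2}=\sigma_{0}+\sigma_{1}+\sigma_{2},\qquad 2y_{*}=\sigma_{*}.
\end{gather*}
Summing over $\F_{p}$, we find in turn that $\sigma_{1}$, $\sigma_{2}$ and $\sigma_{*}$ vanish. By Lemma \ref{squares} the system is equivalent to
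\[\sigma_{0}=0,\qquad y_{1}=-T_{R}\,y_{0},\qquad y_{2}=By_{0}-T_{\{1\}}y_{0},\qquad y_{*}=0.\]
So the relations correspond again to the functions $\lambda=x_{0}\in\mathcal{L}$, and
\begin{equation}\label{three}
8\,x(k,u,\eps)=\eps_{0}\,x_{0}(k,u)+\eps_{1}\,x_{1}(k+1,u)+\eps_{2}\,x_{2}(k+2,u).
\end{equation}
Each of $y_{1}=0$ and $y_{2}=0$ implies $y_{0}=0$. For $y_{1}$ this is Lemma \ref{squares}. For $y_{2}$ it holds because $B^{p}\neq1$.

Let $Z$ consist of all the points with $k\in\{1,2,3,4\}$ and of the points $(5,u,\eps)$ with $0\leq u\leq p-3$. Suppose that a relation $x$ vanishes on $Z$. By (\ref{three}) we have $x_{0}(k,\cdot)=0$ for $1\leq k\leq4$, and also $x_{1}(5,\cdot)=x_{2}(6,\cdot)=0$. Hence $\lambda(k,\cdot)=0$ for all $k\neq0$. Formula (\ref{three}) then reads
\[8\,x(0,u,\eps)=\eps_{0}\lambda(0,u),\qquad 8\,x(5,u,\eps)=\eps_{2}\big(B\lambda(0,u)-\lambda(0,u+1)\big).\]
It follows that $x(0,p-2,\eps)=B^{p-2}x(0,0,\eps)$.

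Conversely, let $\lambda$ be supported on $k=0$, with $\lambda(0,u)=B^{u}$ for $0\leq u\leq p-2$ and with $\lambda(0,p-1)$ chosen so that the sum is zero. The corresponding relation vanishes on $Z$ and does not vanish at $(0,0,\eps)$. Lemma \ref{below} gives $c(G,\Sigma,\varphi)\geq\frac12B^{p-2}$.

Let $A'$ be one of the varieties given by Lemma \ref{realization}. It is geometrically isogenous to a power of a simple variety $A$ of dimension at most $28p$, which is again of CM type, resp. ordinary. The rings attached to the powers of $A'$ occur among those attached to the powers of $A$. So $c(A)\geq c(A')\geq\frac12B^{p-2}$.
\end{proof}

\chapter{Arbitrary Newton polygons}
\section{A lemma on permutation groups}

We need two published results. The first depends on the classification of finite simple groups.

\begin{itemize}
\item (Theorem 1.1 of \cite{maroti}.) A primitive permutation group $P$ of degree $n$ is one of four Mathieu groups, or has order less than $n^{1+\log_{2}n}$, or satisfies $\mathfrak{A}_{t}^{r}\leq P\leq\mathfrak{S}_{t}\wr\mathfrak{S}_{r}$ with $n=\binom{t}{i}^{r}$ for some $1\leq i<t$.
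\item (Theorem 5.2A of \cite{dixonmortimer}.) Let $t\geq10$ and $1\leq j\leq t/2$. A subgroup of $\mathfrak{A}_{t}$ of index less than $\binom{t}{j}$ either contains the pointwise stabilizer of a set of fewer than $j$ points, or has index $\frac12\binom{t}{t/2}$ with $t$ even.
\end{itemize}

\begin{lem}\label{orbits}
Let $N\geq2$, and let $G$ be a finite group acting transitively on a set $X$ with at most $N$ elements. The sizes of the orbits on $X$ of all the subgroups of index at most $N$ have least common multiple at most $\exp(O((\log N)^{4}))$. The implied constant is absolute.
\end{lem}

\begin{proof}
We may assume that the action is faithful. The size of an orbit $Hx$ is at most $N$ and divides $[G:H\cap G_{x}]$, which is at most $N^{2}$. So it suffices to show that only $O((\log N)^{3})$ primes divide the index of some subgroup of index at most $N^{2}$.

Intersecting with a composition series, we write such an index as a product of indices of subgroups of composition factors of $G$. Moreover, each composition factor of $G$ is a composition factor of one of at most $\log_{2}N$ primitive groups of degree at most $N$. To see this, let $P$ be the primitive group induced on a minimal block with more than one element. The kernel of the action on the blocks is a subdirect product of copies of a normal subgroup of $P$. We then continue with the action on the set of blocks.

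It remains to show that the composition factors of one such group $P$ contribute $O((\log N)^{2})$ primes. In the first two cases of Maróti's theorem, this already bounds the number of prime divisors of $|P|$.

In the third case $r\leq\log_{2}N$ and $t\leq N$. The composition factors other than $\mathfrak{A}_{t}$ only involve primes up to $\max(3,r)$. For $\mathfrak{A}_{t}$, put $j=\lfloor2\log_{2}N\rfloor+1$. If $t\leq4j$, only $O(\log N)$ primes divide its order. If $t>4j$, then $\binom{t}{j}\geq2^{j}>N^{2}$, and also $\frac12\binom{t}{t/2}\geq 2^{t/2-1}>N^{2}$ for even $t$. By the second quoted result, any index at most $N^{2}$ then divides $t(t-1)\cdots(t-j+1)$. This number is at most $N^{j}$, so it has $O((\log N)^{2})$ prime divisors.
\end{proof}

\section{Change of denominators and final conclusion}

\begin{proof}[Proof of Theorem \ref{general}]
The lower bound is contained in Theorem \ref{main}. Let $A$ be any abelian variety of dimension $g$ over $\F_{q}$, and let $(G,\Sigma,\varphi)$ be its standard datum. Let $D\subset G$ be the decomposition group of $v$. The function $\varphi$ is $D$-invariant and $|\varphi|\leq1$.

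A $G$-orbit $Y\subset\Sigma$ is the set of conjugates of the Frobenius $\pi$ of a simple factor of $A$. The $D$-orbits $\Omega\subset Y$ correspond to the places $w$ of $\Q(\pi)$ over $\ell$, and $|\Omega|$ is the local degree. By Théorème 1 of \cite{tate}, $|\Omega|\,w(\pi)/w(q)$ is, modulo $\Z$, the invariant at $w$ of the endomorphism algebra of this factor. This division algebra has index $e_{Y}\leq2g$. Consequently
\begin{equation}\label{integral}
e_{Y}\sum_{s\in\Omega}\varphi(s)\in\Z\qquad\text{for every $D$-orbit }\Omega\subset Y.
\end{equation}

For $s,s'\in\Sigma$ and a $D$-orbit $\Omega\subset\Sigma$, we define
\[a(s,\Omega;s')=\frac1{|G|}\sum_{\gamma\in G}\mathbf{1}_{\Omega}(\gamma s)\,\varphi(\gamma s').\]
We claim that (\ref{system}) has the same real solutions as
\begin{equation}\label{new}
\sum_{s'\in\Sigma}a(s,\Omega;s')\,\mu(s')=0\qquad\text{for all }s\text{ and }\Omega.
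\end{equation}
Let $\psi(\gamma)=\sum_{s'}\mu(s')\varphi(\gamma s')$. Then (\ref{new}) says that $\sum_{\gamma}\mathbf{1}_{\Omega}(\gamma s)\psi(\gamma)=0$, which holds if $\psi=0$. Conversely, $\varphi$ is a linear combination of the $\mathbf{1}_{\Omega}$, so (\ref{new}) implies $\sum_{\gamma}\varphi(\gamma s)\psi(\gamma)=0$ for all $s$. Multiplying by $\mu(s)$ and summing gives $\sum_{\gamma}\psi(\gamma)^{2}=0$. The claim follows.

We now bound the denominators. Let $\mathcal{O}$ be the $G$-orbit of the pair $(s,s')$, and let $Y=Gs'$. We have
\[a(s,\Omega;s')=\frac1{|\mathcal{O}|}\sum_{y\in Y}\varphi(y)\cdot\#\{\omega\in\Omega\mid(\omega,y)\in\mathcal{O}\}.\]
The last factor is a $D$-invariant function of $y$, so the sum lies in $e_{Y}^{-1}\Z$ by (\ref{integral}). Moreover $|\mathcal{O}|=|Y|\cdot|G_{s'}s|$, and $G_{s'}$ has index at most $2g$. Apply Lemma \ref{orbits} to $X=Gs$ and $N=2g$. It gives a positive integer $\Lambda_{s}$ which is divisible by $|G_{s'}s|$ for every $s'$, and $\Lambda=\max_{s}\Lambda_{s}$ satisfies $\log\Lambda=O((\log 2g)^{4})$.

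Multiply the equation $(s,\Omega)$ of (\ref{new}) by $\Lambda_{s}$, and substitute $\mu(s')=e_{Y}|Y|\,\mu'(s')$ for $s'\in Y$. The system for $\mu'$ has integer coefficients of absolute value at most $4g^{2}\Lambda$. This rescaling preserves extreme rays and their supports. By Cramer's rule as in Lemma \ref{above} and by Hadamard's inequality, every extreme ray contains a non-zero integral $\mu'$ with entries at most
\[H=\big(4g^{2}\Lambda\sqrt{2g}\,\big)^{2g}.\]
The corresponding function $2\mu$ is balanced, of size at most $16g^{3}H$. Lemma \ref{above} and Proposition \ref{dictionary} give $c(A)\leq16g^{4}H$. Therefore $\log c(A)=O(g(\log 2g)^{4})$.
\end{proof}

\end{document}
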